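# Bounded-Angle Paths and Tours: An Approximation Scheme for the Angle-Restricted Traveling Salesman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\alpha$-path of a point set $P$ is a Hamiltonian path all of whose angles are at most $\alpha$. Equivalently, it is a bounded-angle spanning tree of maximum degree two. An $\alpha$-tour is defined analogously. Every point set has an $\alpha$-path if $\alpha\ge\pi/2$, and this fails for every smaller angle. We give a polynomial-time approximation scheme for the shortest $\alpha$-path and the shortest $\alpha$-tour, for all $\alpha\in[\pi/2,\pi]$ and in every fixed dimension. The angle bound is met exactly, and no point is added, moved or visited twice. The scheme rests on a structure theorem: at the price of a factor $1+\varepsilon$ in weight, any $\alpha$-path can be made to cross each box of some recursive partition of space only a constant number of times.

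## 1 Introduction

Let $P$ be a set of $n$ points in $\mathbb R^d$, $d\ge2$. The *angle* of a polygonal path at an interior vertex is the angle in $[0,\pi]$ between the two edges meeting there. An *$\alpha$-path* is a simple path whose angles are at most $\alpha$, and an *$\alpha$-tour* is a cycle with this property. Edges may cross. We seek a spanning $\alpha$-path or $\alpha$-tour of $P$ of minimum weight, that is, total length.

Aschner and Katz [3], motivated by directional antennas, introduced the $\alpha$-MST: a lightest spanning tree in which the edges at each point fit in a wedge of angle $\alpha$. They obtained planar approximation ratios $2$, $6$ and $16$ for $\alpha=\pi$, $2\pi/3$ and $\pi/2$. The second ratio was lowered to $16/3$ [6] and then to $4$ [4], and the third to $10$ [7]. Our problem is the degree-two case of theirs. It combines the angle bound with the most restrictive degree bound.

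Angle-restricted paths and tours go back to Fekete and Woeginger [11], who showed that a spanning $\pi/2$-path always exists; see also Carmi et al. [8]. No smaller angle can be guaranteed [8, 9]. Dumitrescu, Pach and Tóth [9] found $2\pi/3$-tours in planar sets of even size, and Biniaz [5] found $\pi/2$-tours for even $n\ge20$. These results concern existence rather than minimum weight.

For $\alpha=\pi$ we get the Euclidean traveling salesman problem, which has the approximation schemes of Arora [1] and Mitchell [15]. These cut a tour where it crosses the boundary of a cell and reconnect it along that boundary. An angle bound obstructs this in three ways.

* A path can be rigid. Delete a stretch of vertices from the staircase $(0,0),(1,0),(1,1),(2,1),\dots$. For $\alpha=\pi/2$, the only deleted vertex to which an exposed end can turn is its old neighbor.
* Long edges cannot be bent at auxiliary points, since the angles must hold at the true vertices. Arora and Chang [2] met a related difficulty for degree-restricted trees and obtained a quasi-polynomial scheme.
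* Parity matters. On a line, an $\alpha$-path with $\alpha<\pi$ reverses direction at every vertex, so a leftover point cannot simply be inserted.

We know of no earlier approximation scheme for any $\alpha<\pi$, even in the plane.

**Our results.** We obtain one for the whole range of angles in which a spanning $\alpha$-path is guaranteed to exist.

**Theorem 1.1.** *Fix $d$ and $\varepsilon>0$. Given $P\subset\mathbb R^d$ and $\alpha\in[\pi/2,\pi]$, one can compute in deterministic polynomial time a spanning $\alpha$-path of weight at most $1+\varepsilon$ times the minimum. The same holds for $\alpha$-tours, where the algorithm also reports if none exists.*

A *box partition* starts with a cube containing $P$ and splits it recursively by axis-parallel hyperplanes, until each box holds at most one point of $P$. An edge *leaves* a box if exactly one of its endpoints lies in it. The *width* of a set of edges is the largest number of them that leave one box, over all levels of the partition.

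**Theorem 1.2.** *For all $d$ and $\varepsilon>0$ there is a number $r$ with the following property. Let $\alpha\ge\pi/2$, and let $\Pi$ be a spanning $\alpha$-path of $P\subset\mathbb R^d$. Then $P$ has a spanning $\alpha$-path with the same first and last directed edges as $\Pi$, of weight at most $(1+\varepsilon)\,wt(\Pi)$, and of width at most $r$ in some box partition.*

Section 2 develops gadgets. Section 3 introduces *plans*, which are paths cut open at suitable places, and shows that every plan can be completed to a spanning $\alpha$-path. This is where parity is handled. Section 4 constructs a cheap plan of bounded width, proving Theorem 1.2. Section 5 derives Theorem 1.1.

## 2 Acute gadgets

**Notation.** Constants in $O(\cdot)$ depend only on $d$, and those in $O_\varepsilon(\cdot)$ also on $\varepsilon$. An angle is *acute* if it is at most $\pi/2$, and a path is acute if all its angles are. A *pair* is a set of two points. The *half-space of the directed edge* $u\to v$ is
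$$H(u,v)=\{y:\langle y-u,\,v-u\rangle\ge0\}.$$
We use four elementary facts.

**Property 1.** If $y\in H(u,v)\setminus\{u\}$, then $\angle yuv$ is acute. If $y\notin H(u,v)$, then $\angle yuv$ is obtuse, so $\angle uvy$ and $\angle uyv$ are acute.

**Property 2.** If $|py|\le|pq|$ and $y\ne q$, then $\angle pqy$ is acute. We say that $p\to q$ *dominates* a set $S$ if $|py|\le|pq|$ for all $y\in S$. A diametral pair of $S$ dominates the rest of $S$ in both directions. A *greedy step* from $q$ into $S$ goes to a point of $S$ farthest from $q$, and its edge dominates the rest of $S$. Hence greedy steps that follow a dominating edge create only acute angles. This is the farthest-neighbor idea of [11].

**Property 3.** Two disjoint pairs can be *linked* into an acute path of three edges. Add the longest of the four segments between them, and apply Property 2.

**Property 4.** Among any $d+2$ nonzero vectors in $\mathbb R^d$, some two form an acute angle.

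### 2.1 The basic gadget

**Claim 2.1.** *Let $q,q'$ be points, $R,R'$ sets of $d+5$ points, and $f$ a pair, all disjoint.*

*(a) Some acute path starts at $q$, visits between one and five points of $R$, and ends with the edge $f$, in one of its two directions.*

*(b) Some acute path from $q$ to $q'$ visits between one and five points of $R$ and then between one and five points of $R'$.*

*Proof.* We first show that any two points $a,b$ can be *joined* by an acute path through two or three points of any set $S$ of $d+3$ further points. Let $z\in S$ be nearest to $a$. If some $x\in S\setminus\{z\}$ has $|bx|\le|bz|$, then $(a,x,z,b)$ is acute by Property 2. Otherwise $z$ is also nearest to $b$. Property 4 gives $x,x'\in S\setminus\{z\}$ with $\angle xzx'$ acute, and then $(a,x,z,x',b)$ is acute.

For (a), link a diametral pair $e$ of $R$ to $f$, and join $q$ to the unlinked point of $e$ through $R\setminus e$. The angle at that point is acute, because $e$ dominates $R\setminus e$. For (b), apply (a) with a diametral pair $f$ of $R'$, and join the last vertex to $q'$ through $R'\setminus f$. ∎

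**Lemma 2.2 (Sweep).** *Let $Z=(z_1,\dots,z_m)$ be a sequence of $m\ge d+7$ distinct points, and let $f,f'$ be pairs disjoint from $Z$ and from each other. There is an acute path with first edge $f$, last edge $f'$ and all other vertices in $Z$, that misses only $O(1)$ points of $Z$. For every $i$, only $O(1)$ of its edges join $\{z_1,\dots,z_i\}$ to $\{z_{i+1},\dots,z_m\}$.*

*Proof.* Cut $Z$ into consecutive blocks $B_1,\dots,B_k$, each of $d+7$ to $2(d+7)$ points. Stage $i$ works on $Z_i=B_i\cup U_{i-2}$, where $U_{-1}=U_0=\emptyset$.

The stage first enters a diametral pair of $Z_i$. For $i=1$ it does so by a link from $f$. For $i>1$ it applies Claim 2.1(a) to the current endpoint and a set $R_{i-1}$, and $U_{i-1}$ denotes the part of $R_{i-1}$ left unused. The stage then makes greedy steps into $Z_i$ until $d+5$ points remain. These form $R_i$, and the last edge dominates them. After stage $k$ we reach $f'$ through $R_k$ by Claim 2.1(a).

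All angles are acute. After stage $i$, the only unvisited points of $B_1\cup\dots\cup B_i$ are those of $R_i\cup U_{i-1}$. Both counting assertions follow. ∎

### 2.2 Edges with many points in their half-space

Every finite nonempty set $S\subset\mathbb R^d$ has a *centerpoint* $c\in\operatorname{conv}S$: each closed half-space containing $c$ contains at least $|S|/(d+1)$ points of $S$ [16].

**Claim 2.3.** *If a path ends closer to a centerpoint $c$ of $S$ than it starts, then the half-space of one of its edges contains at least $|S|/(d+1)$ points of $S$.*

*Proof.* Some edge $u\to v$ has $|vc|<|uc|$, and then $c\in H(u,v)$. ∎

**Lemma 2.4.** *For every $k$ there is an $M$ such that every path with $M$ edges has an edge whose half-space contains $k$ vertices of the path.*

*Proof.* Place the first vertex at the origin. For large $M$, there is a set $S$ of $(d+1)k$ other vertices whose directions differ pairwise by at most $\pi/4$. Let $y\in S$ be nearest to the origin. The affine function $x\mapsto|x|^2-|x-y|^2=2\langle x,y\rangle-|y|^2$ is positive on $S$, hence at a centerpoint of $S$. Apply Claim 2.3 to the subpath ending at $y$. ∎

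The next lemma is a version, tolerating $k$ exceptions, of the length bound for self-approaching and steepest-descent curves [12, 14].

**Lemma 2.5.** *For every $k$ there is an $L_0\ge1$ with the following property. If the weight of a path $v_0,\dots,v_m$ exceeds $L_0$ times its diameter, then for some $j$ the half-space $H(v_j,v_{j+1})$ contains $k$ of the vertices $v_0,\dots,v_{j-1}$.*

*Proof.* Assume there is no such $j$. Put $\tau=1/(2d+2)$. Partition the unit sphere into $O(1)$ classes of diameter at most $\tau/2$, and fix a finite $\tau$-net $\mathcal B$ of the ball of radius $2$.

Fix $j$, place $v_j$ at the origin, and let $u$ be the unit direction of $v_{j+1}$. Classify the earlier vertices outside $H(v_j,v_{j+1})$ by direction. Call a class *heavy* if it receives at least $(d+1)k$ of them. Let $W$ be the set of unit directions of the vertices in heavy classes.

We claim that $\langle w,w'\rangle\ge-\tau$ for all $w,w'\in W$. Otherwise there are two heavy classes between which all inner products are negative. Let $v_i$ be the latest vertex in these two classes, and let $c$ be a centerpoint of the vertices in the class not containing $v_i$. Then $\langle c,v_i\rangle<0$, so $v_j$ is closer to $c$ than $v_i$ is. By Claim 2.3, some edge between $v_i$ and $v_j$ has $k$ earlier vertices in its half-space, a contradiction.

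Let $z$ be the point of $\operatorname{conv}W$ nearest to the origin, with $z=0$ if $W=\emptyset$. If $W\neq\emptyset$, then $z$ is a convex combination of at most $d+1$ elements of $W$. So for every $w\in W$,
$$\langle z,w\rangle\ge|z|^2\ge\tfrac1{d+1}-\tau=\tau .$$
Also $\langle u,w\rangle<0$ on $W$, and hence $\langle u,z\rangle\le0$. A point $b\in\mathcal B$ within $\tau$ of $u-z$ therefore satisfies $\langle b,u\rangle\ge1/2$, and $\langle b,w\rangle\le0$ on $W$. Assign the edge $v_jv_{j+1}$ to $b$. Only $O(k)$ earlier vertices $y$ have $\langle b,y\rangle>\langle b,v_j\rangle$.

Now fix $b$. Each edge assigned to $b$ defines an interval $(\langle b,v_j\rangle,\langle b,v_{j+1}\rangle)$, at least half as long as the edge. If the interval of an earlier edge $v_iv_{i+1}$ meets it, then $v_{i+1}$ is one of the $O(k)$ vertices just mentioned. So no number lies in more than $O(k)$ intervals. Summing over $b$ bounds the weight by $O(k)$ times the diameter. ∎

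## 3 From a plan to a path

Fix $\alpha\ge\pi/2$ and a spanning $\alpha$-path $\Pi=(v_1,\dots,v_n)$. We need three constants that depend only on $d$. Let $M\ge\max\{25,d+5\}$ satisfy Lemma 2.4 for $k=d+8$. Let $h$ be sufficiently large compared with $M$, and let $K$ be sufficiently large compared with $h$.

The *grid* is the Hanan grid of $P$. Its vertices are the points each of whose coordinates equals the corresponding coordinate of some point of $P$. Its edges join consecutive vertices on axis-parallel lines. For each segment $pq$ with $p,q\in P$, fix a shortest grid path from $p$ to $q$, called its *shadow*. The shadow lies in the bounding box of $pq$ and has weight at most $\sqrt d\,|pq|$.

A *plan* consists of the following.

1. Vertex-disjoint subpaths of $\Pi$, called *strands*, each with at least one edge. One starts at $v_1$ and one ends at $v_n$. The remaining points are *free*. Consecutive strands are separated by a *gap* of at least $K$ free points. The endpoints of strands, other than $v_1$ and $v_n$, are called *ends*.
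2. For each end $q$, a *reserve* $R(q)$ of $K$ free points in $H(q,q^+)$, where $q^+$ is the neighbor of $q$ on its strand. Reserves are pairwise disjoint. The segments $qy$ with $y\in R(q)$ are *reserve edges*.
3. A subgraph $N$ of the grid such that each gap, its two adjacent ends and their reserves lie in one component of $N$.

The *overhead* of a plan is the total weight of $N$ and the reserve edges. Its *width* is that of the strand edges, the reserve edges and $N$ together.

**Theorem 3.1.** *Given a plan of overhead $\omega$ and width $w$, there is a spanning $\alpha$-path with the same first and last directed edges as $\Pi$, of weight at most $wt(\Pi)+O(\omega)$, and of width $O(w)$ in the same partition.*

The difficulty is to visit every free point, with none left over. We show that in each component of $N$ either a gadget of constant size can correct the parity, or the parity is forced to agree with that of $\Pi$.

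### 3.1 Loops

Fix a component of $N$ that contains an end, and let $F$ be its set of free points. Then $|F|\ge K$. A *connection* is an $\alpha$-path between two ends in this component, with interior in $F$, that makes angles at most $\alpha$ with the strands at both ends. Each gap gives a connection.

Every sequence of $m^2$ reals has a monotone subsequence of length $m$ [10]. Applying this repeatedly, we find in $F$ a *chain* $C=(c_1,\dots,c_{3h})$ that is weakly monotone in every coordinate. At a point of $C$, any two earlier points of $C$ form an acute angle, and so do any two later ones. Zigzags in such configurations are also the basis of the tours in [5, 9].

Give the first third of $C$ color $0$ and the last third color $1$. The pairs $\{c_i,c_{3h+1-i}\}$ with $i\le h$ are the *rungs*.

A *loop* is an $\alpha$-path in $F$ whose first and last edges are distinct rungs. It is *regular* if its number of edges is congruent modulo $2$ to the sum of the colors of its endpoints. Otherwise it is *twisted*.

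**Lemma 3.2 (Closing).** *Consider $\ell$ disjoint loops and a set $C'\subseteq C$ disjoint from them, with $\ell+|C\setminus C'|\le h$. Suppose that the total number of points in the loops and in $C'$, plus the number of twisted loops, is even. Then edges can be added so that the loops and $C'$ form a single cycle, with all new angles acute.*

*Proof.* Color the middle third of $C$ with $0$ up to some threshold and with $1$ after it. Regard the loops and the single points of $C'$ as paths, of types $00$, $11$ or $01$ according to their endpoints.

A regular loop has an odd number of vertices exactly when its type is $00$ or $11$, and the opposite holds for a twisted loop. So the number of paths of types $00$ and $11$ together is even.

At the lowest threshold there are at most $h+\ell$ paths of type $00$, and at least $2h-|C\setminus C'|\ge h+\ell$ of type $11$. At the highest threshold the roles are reversed. Each move of the threshold changes the difference of the two counts by $0$ or $2$, so some threshold makes them equal.

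Arrange the paths of types $00$ and $11$ alternately in a cycle, and insert those of type $01$, so that every new edge joins opposite colors. At an endpoint of any of the paths, both neighbors are now chain points of the opposite color. Hence the angle there is acute. ∎

### 3.2 Parity

A *lead* to a point $v$ is an $\alpha$-path that starts with a rung, ends at $v$, and lies in $F\cup\{v\}$. If $v$ is an end, we also require its last edge to make an angle at most $\alpha$ with the strand. The *color* of a lead is the color of its first vertex plus its number of edges, modulo $2$.

Given $v$, a rung and a set $Y\subset F$ of $d+5$ points, all disjoint, Claim 2.1(a) gives a lead to $v$ *through $Y$*. It has at most eight vertices and enters $v$ from $Y$. In particular, each end has a lead through its reserve. By the definitions:

$(*)$ A loop made of a lead of color $a$, a path of $k$ edges, and a reversed lead of color $b$ is regular if and only if $a+b\equiv k\pmod 2$.

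A *switch* is either a twisted loop with at most $7M$ vertices, or two leads of different colors to the same end, each with at most $7M$ vertices. Call a directed edge *rich* if its half-space contains at least $13M$ points of $F$.

**Lemma 3.3.** *If there is no switch, then among any $M+1$ consecutive edges of a directed $\alpha$-path in $F$, one is rich.*

*Proof.* Suppose none is. By Lemma 2.4, these edges include consecutive ones $u\to v\to w$ such that $H(u,v)$ contains a set $Y_0$ of $d+5$ points of $F\setminus\{u,v,w\}$.

All but $26M$ points of $F$ lie outside both $H(u,v)$ and $H(v,w)$. As $K$ is large, we can choose $2d+11$ of them that lie in one orthant with apex $v$ and in one orthant with apex $w$. Split these into sets $Y_1,Y_2$ of size $d+5$ and a single point $y$.

Take three rungs avoiding all the points named so far. Use them to build leads $A_u,A_v,A_w$ to $u,v,w$ through $Y_0,Y_1,Y_2$, respectively. Consider the following three loops:

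* $A_u$, the edge $uv$, and $A_v$ reversed;
* $A_u$, the path $u,v,w$, and $A_w$ reversed;
* $A_v$, the path $v,y,w$, and $A_w$ reversed.

The angle $\angle uvw$ is at most $\alpha$. All other angles are acute, by Property 1 and the choice of orthants. The loops have at most $17$ vertices, so they are regular. If $a_u,a_v,a_w$ are the colors of the leads, then $(*)$ gives
$$a_u+a_v\equiv1,\qquad a_u+a_w\equiv0,\qquad a_v+a_w\equiv0 .$$
Adding these gives $0\equiv1$, a contradiction. ∎

When there is no switch, let $\sigma(q)$ be the common color of all leads to the end $q$ that have at most $7M$ vertices.

**Lemma 3.4.** *If there is no switch, then every connection $q=w_0,w_1,\dots,w_m=q'$ with at least $3M$ interior vertices satisfies $m\equiv\sigma(q)+\sigma(q')\pmod 2$.*

*Proof.* Split the interior into consecutive windows $I_1,\dots,I_t$, $t\ge2$, each of $M+2$ to $2M+3$ vertices. By Lemma 3.3, each $I_k$ contains a rich forward edge $w_i\to w_{i+1}$ and a rich backward edge $w_j\to w_{j-1}$.

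Choose a lead $A_k$ to $w_i$ through points of the first half-space, and a lead $B_k$ to $w_j$ through points of the second. Apart from their last vertices, let both avoid the windows $I_{k-2},\dots,I_{k+2}$, and let $B_k$ also avoid $A_{k-1}$ and $A_{k-2}$. At most $12M$ points are forbidden each time, so richness and the choice of $h$ make this possible. Define the *phase* of a lead to $w_i$ as its color plus $i$, modulo $2$.

For $l\in\{k+1,k+2\}$, the leads $A_k,B_l$ and the subpath between them form a loop with at most $6M+23\le7M$ vertices. It is regular, so $A_k$ and $B_l$ have equal phases by $(*)$. Hence $A_1,\dots,A_{t-1}$ and $B_2,\dots,B_t$ all have the same phase $\varphi$.

Continuing $B_2$ backward to $q$ gives a lead of color $\varphi$. Continuing $A_{t-1}$ forward to $q'$ gives a lead of color $\varphi+m$. Both have at most $7M$ vertices, so $\sigma(q)\equiv\varphi$ and $\sigma(q')\equiv\varphi+m$. ∎

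### 3.3 Proof of Theorem 3.1

**Coupling the ends.** Take a spanning tree of each component of $N$ that contains an end. Each tree contains an even number of ends. Give a tree edge multiplicity one if it has an odd number of ends on each side, and multiplicity two otherwise. Add each strand as a single abstract edge between its endpoints, using two new nodes for $v_1$ and $v_n$.

This multigraph is connected, as one sees by following $\Pi$. Only the two new nodes have odd degree, so there is an Euler trail between them. The trail orders the strands and matches the ends into *couples*. Each couple is joined by a walk in its tree, and these walks use each tree edge at most twice.

It suffices to give each couple a connection, so that the connections of each component partition its set $F$.

**Building the connections.** Fix a component. Choose a switch if there is one, and set aside its vertices together with $C$. Choose a special couple $(q,q')$, where $q$ is the end belonging to the switch if the switch consists of two leads. Each reserve has lost only $O(h)$ points. Below we always take unused points of reserves, and fresh rungs that avoid the switch.

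1. For every other couple $(p,p')$, make $3M$ greedy steps from $p$ into $R(p)$. Then reach $p'$ by Claim 2.1(b), using further points of $R(p)$ and points of $R(p')$. This is a connection.
2. Build leads to $q$ and $q'$ through their reserves. If the switch consists of two leads, use one of them for $q$ instead. Add a dummy edge $qq'$ and treat the result as a loop. (Lemma 3.2 does not depend on the angles inside a loop.)
3. List the points of $F$ that are neither used nor set aside in depth-first order of the tree. Lemma 2.2, with two rungs, gives a loop through all but $O(1)$ of them.
4. If the switch is a twisted loop, we may either include it or discard it.
5. Only $O(M)$ points of $F\setminus C$ remain uncovered. For each such point $y$, take $2d+3$ fresh rungs, and in each select an endpoint farthest from $y$. Some $d+2$ selected points have the same color, and two of these form an acute angle at $y$. Their two rungs and $y$ form an acute regular loop with five vertices. The other rungs remain available.

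Let $C'$ be the set of chain points on no loop. There are $O(M)$ loops and $|C\setminus C'|=O(M)$, so the size condition of Lemma 3.2 holds with room to spare. When the lemma applies, deleting the dummy edge from its cycle gives a connection from $q$ to $q'$ that covers everything left. It remains to check the parity condition.

Suppose there is a switch. Its two options (which lead to use, or whether to include the loop) cover the same set of points. They give numbers of twisted loops of different parities. So one of them satisfies the condition.

Suppose there is no switch. If the condition fails, omit one point of $C'$ and apply Lemma 3.2. We obtain connections for all couples, which cover exactly $|F|-1$ points. The original gaps of the component are equally many connections on the same set of ends, and they cover exactly $|F|$ points. All connections in both families have at least $3M$ interior vertices. By Lemma 3.4, the two counts are congruent modulo $2$, a contradiction.

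**Weight and width.** The new edges are of three kinds.

Step 1 creates $O(1)$ edges per couple. Each is no longer than the couple's walk plus two of its reserve edges. It leaves a box only if an edge of that walk, or a reserve edge of that couple, does.

The edges of Step 3 between listed points span each consecutive pair of the list $O(1)$ times, and the list follows a walk that uses each tree edge twice. So their weight is $O(wt(N))$, and $O(w)$ of them leave any box.

There are $O(1)$ further edges per component, each joining two vertices of its tree. Such an edge is no longer than the weight of the tree, and it leaves a box only if an edge of the tree does.

Altogether the new edges have weight $O(\omega)$ and width $O(w)$. ∎

## 4 A cheap plan of bounded width

Assume $\varepsilon<1/100$, and call a plan *cheap* if its overhead is $O(\varepsilon)\,wt(\Pi)$. We construct a cheap plan of width $O_\varepsilon(1)$ in four stages.

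A *piece* is a strand together with its reserve edges, and its *size* is its total weight. In a cheap plan the sizes sum to $O(wt(\Pi))$. The pieces containing $v_1$ and $v_n$ are *protected*.

To *dissolve* an unprotected piece, we free the vertices of its strand, drop its reserve edges, and add to $N$ a connected subgraph containing those vertices. Unless stated otherwise, we add the shadows of the strand edges. The result is again a plan.

### 4.1 Straightening the strands

**Lemma 4.1.** *There is a cheap plan in which every subpath of a strand has weight at most $L=O(1/\varepsilon)$ times its diameter.*

*Proof.* Take $L_0$ from Lemma 2.5 for $k=K$. Call a subpath *winding* if its weight exceeds $L_0$ times its diameter. Repeatedly cut off from $\Pi$ a shortest initial *stretch* that contains a winding subpath. Consecutive stretches share a vertex. Neither the final remainder nor any stretch without its last edge contains a winding subpath.

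Group the stretches into consecutive triples, and the triples into consecutive batches of $\lceil1/\varepsilon\rceil$. Choose the lightest triple in each full batch.

By Lemma 2.5, the third stretch of a chosen triple has a forward edge with $K$ earlier vertices of that stretch in its half-space. Likewise, the first stretch has a backward edge with $K$ later vertices of that stretch in its half-space. Make the tails of these two edges ends, with these vertices as their reserves. Free all vertices between the two ends, and add the shadows of the triple's edges to $N$.

The overhead is $O(K)$ times the weight of the chosen triples, which is at most $\varepsilon\,wt(\Pi)$. Every subpath of a strand splits into $O(1/\varepsilon)$ single edges and non-winding subpaths. ∎

### 4.2 Cutting at stations

The strands may now be rigid. However, where many of them pass close together, we can afford to free a small fraction of them, and these supply reserves for the others.

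**Lemma 4.2.** *There are constants $\Lambda,g,J=O_\varepsilon(1)$ and a cheap plan in which each piece has at most $J$ designated vertices, called* joints*. These include its strand's endpoints and its reserve points, and the following holds.*

**(P)** *For every power of two $\rho$ and every set $B$ of diameter at most $\rho$, there are fewer than $g$ strand vertices in $B$, called* centers*, such that every strand vertex in $B$ is at distance less than $\Lambda\rho$, along its strand, from a center or a joint.*

*Proof.* Start with the plan of Lemma 4.1. Put $\Lambda=3L$, $t=\lceil8(d+1)K/\varepsilon\rceil$ and $G=t(K+4)$. Let $g$ be sufficiently large in terms of these.

*Stations.* Go through the powers of two $\rho$ in increasing order, starting below the minimum distance in $P$. Look for a set of $g$ strand vertices, of diameter at most $\rho$, such that each is at distance at least $\Lambda\rho$ along its strand from the strand's endpoints, from all marked vertices, and from the other vertices of the set. As long as such a set exists, *mark* its vertices and call it a *station* of scale $\rho$.

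At the end, the subpath between two consecutive marks has weight at least $\Lambda\rho$, where $\rho$ is the scale of the station of either mark. So its diameter is at least $3\rho$.

*Random choices.* On each strand, divide the marks into consecutive groups of $G$, with possibly one smaller group at the end. Divide each full group into $t$ *sites* of $K+4$ consecutive marks. Independently, choose one site uniformly from each full group, and *sample* each group with probability $\varepsilon$.

For each chosen site $x_0,\dots,x_{K+3}$, free the vertices strictly between $x_1$ and $x_{K+2}$. This splits the strands into *blocks*, each with at most $2G$ marks. The blocks containing $v_1$ and $v_n$ are protected. The new end $x_1$ is *served* by the station of $x_0$, and the new end $x_{K+2}$ by the station of $x_{K+3}$.

A station *fails* if fewer than $\varepsilon g/2$ of its marks lie in sampled groups, or if it serves more than $2g/t$ ends. The first count has mean $\varepsilon g$, and the second has mean at most $g/t$. Each is a sum of independent contributions of groups. A group contributes at most its number of marks in the station, so both variances are at most $Gg$. For large $g$, Chebyshev's inequality bounds the probability of failure by $\varepsilon/G$.

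Dissolve every unprotected block that contains a mark of a sampled group or of a failed station. The block containing a given edge can have marks in only three fixed groups. So the edge is dissolved with probability at most $6\varepsilon$. It lies within a chosen site with probability at most $1/t\le\varepsilon$. Fix an outcome in which the dissolved blocks and the subpaths spanned by the chosen sites have total weight at most $7\varepsilon\,wt(\Pi)$.

Every station now has at least $\varepsilon g/4$ free marks and serves at most $2g/t$ surviving ends. For a station that did not fail, this holds because the protected blocks contain at most $4G\le\varepsilon g/4$ marks. For a failed station, all its marks outside the protected blocks are free, and it serves only ends of protected blocks, of which there are at most two.

*Reserves.* Let $Y$ be the set of free marks of a station of scale $\rho$, and let $c$ be a centerpoint of $Y$. Consider a surviving end $x_1$ served by this station; ends $x_{K+2}$ are symmetric.

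We have $|x_0c|\le\rho$, while the subpath from $x_1$ to $x_0$ has a vertex farther than $\rho$ from $c$. By Claim 2.3, some edge $q\to q^+$ of this subpath, directed toward $x_0$, has at least
$$\frac{\varepsilon g}{4(d+1)}\ \ge\ K\cdot\frac{2g}{t}$$
points of $Y$ in its half-space. Shorten the block so that it ends at $q$. The inequality lets us assign disjoint reserves from $Y$, one after another, to all ends served by the station.

Each new reserve edge is at most twice as long as the subpath from $x_1$ to $x_0$. Add to $N$ the shadows of the new reserve edges and of the subpaths spanned by the chosen sites. We obtain a cheap plan.

*Property (P).* Let the joints of a piece be its marks, its strand's endpoints and its reserve points. There are at most $J=2G+2K+2$ of them. As centers, take a maximal set of strand vertices in $B$ that are at distance at least $\Lambda\rho$ along their strands from all joints and from one another. Endpoints are joints, so these distance conditions also held on the strands before the cuts. If there were $g$ centers, they could have formed another station in round $\rho$. ∎

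### 4.3 Thinning

**Lemma 4.3.** *There is a cheap plan such that every box $A$ with longest side $s$ satisfies*
$$\sum_e\min\{|e|,s\}=O_\varepsilon(s).$$
*The sum is over the edges that have an endpoint in $A$ and belong to a piece that is protected or has size greater than $\varepsilon s$.*

*Proof.* Start with the plan of Lemma 4.2. A piece has *class* $\rho$, a power of two, if its size lies in $[\rho,2\rho)$.

*Pieces of one class.* Let $\eta$ be a power of two with $\eta=\Theta(\varepsilon/(J\Lambda))$, and let $k_0=O_\varepsilon(1)$ be sufficiently large. For each $\rho$, tile space by cubes of side $\rho$. As long as some cube contains joints of $k>k_0$ unprotected pieces of class $\rho$, dissolve these pieces together, as follows.

They lie in a cube of side $O(\rho)$. Cover it by $O(\eta^{-d})$ cells of diameter at most $\eta\rho$. Choose a point of $P$ in each cell that has one, and connect the chosen points by a star. Apply (P) to each cell at scale $\eta\rho$. Connect each center or joint on the $k$ strands to the chosen point of its cell, and add the subpath of vertices within distance $\Lambda\eta\rho$ of it along its strand.

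The shadows of all these edges connect all vertices of the $k$ strands. Their weight is
$$O\big(\eta^{-d}\rho+(kJ+g\eta^{-d})\Lambda\eta\rho\big)=O(\varepsilon)\,k\rho$$
for large $k_0$. Each piece is dissolved only once, so the plan stays cheap. Now every ball of radius $\rho$ contains joints of only $O(k_0)$ pieces of class $\rho$.

*Pieces of different classes.* Put $\eta'=\varepsilon/(Jk_0)$. Simultaneously dissolve all unprotected pieces that, for their class $\rho$, have a joint within distance $\rho$ of a joint of a piece of size at least $\rho/\eta'$. A piece of size $D$ is responsible for dissolved pieces of total size
$$O(Jk_0)\sum_{\rho\le\eta'D}\rho=O(\varepsilon D),$$
so the plan stays cheap.

Consider now the unprotected pieces of size at least $\rho$ that have a joint in a given set of diameter at most $\rho$, where $\rho$ is a power of two. If the largest has size $D$, then all their classes lie in $(\eta'D,D]$. There are $O(\log(1/\eta'))$ such classes, each with $O(k_0)$ of these pieces. So there are $O_\varepsilon(1)$ such pieces.

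*The sum.* Choose a power of two $\rho\in(\varepsilon s/2,\varepsilon s]$, and cover $A$ by $O_\varepsilon(1)$ sets $B$ of diameter at most $\rho$. It suffices to show, for each $B$, that $\sum\min\{|e|,\rho\}=O_\varepsilon(\rho)$ over the relevant edges with an endpoint in $B$.

By (P), each such edge is a reserve edge with a joint in $B$, or a strand edge with an endpoint within distance $\Lambda\rho$, along the strand, of a center or a joint. There are fewer than $g$ centers. The joints involved lie within distance $\Lambda\rho$ of $B$. By the preceding paragraph and a covering argument, they belong to $O_\varepsilon(1)$ pieces, including the two protected ones. Each center or joint accounts for at most $2\Lambda\rho+2\rho$ in strand edges, and each piece has at most $2K$ reserve edges. ∎

### 4.4 The partition

We now build the box partition at random, from the top down, modifying the plan as we go. The rerouting of $N$ below adapts the patching of Kisfaludi-Bak, Nederlof and Węgrzycki [13], in which a crossing is charged its distance to a nearby crossing.

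**Lemma 4.4.** *There is a cheap plan of width $O_\varepsilon(1)$ in some box partition.*

*Proof.* Start with the plan of Lemma 4.3 and a cube containing the grid in its interior. We maintain a list of grid edges, to which new edges are only appended. Initially it contains the edges of $N$ and of the shadows of all strand edges, so its weight is $O(wt(\Pi))$. The list will always contain $N$.

Let $A$ be a box with at least two grid vertices and longest side $s$. Process it as follows, and then recurse on both parts.

1. *Choose the cut.* Consider the cross-sections of $A$ perpendicular to a longest side, in its middle third. For each, count the edges from the sum of Lemma 4.3 that meet it. Dissolving pieces only decreases that sum, so the average count is at most some $r_0=O_\varepsilon(1)$. Choose the cut uniformly among the positions with count at most $2r_0$. Its probability density is at most $6/s$, and almost surely it contains no grid vertex.
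2. *Dissolve small pieces.* Dissolve every unprotected piece of size at most $\varepsilon s$ that has an edge with an endpoint in $A$ meeting the cut.
3. *Reroute $N$.* The listed edges inside $A$ that cross the cut are parallel and join two adjacent layers of the grid. For each such edge $f$, let $\pi_A(f)$ be its $\ell_1$-distance to the nearest of these edges that is earlier in the list, or $\infty$ if there is none. If $\pi_A(f)\le\varepsilon s$, connect $f$ to that edge by two *bridges*: grid paths of weight $\pi_A(f)$, one in each layer, joining corresponding endpoints. Add the bridges to $N$ and to the list. The bridges organize the crossing edges into clusters. In each cluster, delete from $N$ all crossing edges but one, if there are any.

Step 3 never separates two vertices that were connected in $N$, so we always have a plan. The first edges of distinct clusters are more than $\varepsilon s$ apart, so there are $O_\varepsilon(1)$ clusters.

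A piece dissolved in Step 2 lies inside $A$. Otherwise one of its edges would leave $A$ through the cut of an ancestor, and the piece would have been dissolved there. Thus everything added to $N$ while processing $A$ lies inside $A$.

*Width.* Fix a box of the partition. Its boundary lies in the boundary of the initial cube and in at most $2d$ cuts of ancestors. A surviving strand edge or reserve edge that leaves the box meets one of these cuts, and was counted there in Step 1. So there are at most $4dr_0$ such edges.

The edges of $N$ leaving through a given facet join the same two layers. They were all separated by the first ancestor cut between these layers. That cut left $O_\varepsilon(1)$ crossing edges, and none were added afterward.

*Cost of Step 2.* A piece of size $D$ is dissolved at a box containing it with conditional probability at most $6D/s$, and only if $s\ge D/\varepsilon$. Along a chain of nested boxes, $s$ shrinks by a factor of at least $3/2$ every $d$ steps. So the piece is dissolved with probability $O(\varepsilon)$, at cost $O(D)$.

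*Cost of Step 3.* Fix a listed edge $f$. Let $A_1\supset A_2\supset\cdots$ be the boxes that contain $f$, are processed after $f$ is listed, and are cut perpendicularly to $f$. Their longest sides satisfy $s_{i+1}\le\frac23s_i$. The value $\pi_i=\pi_{A_i}(f)$ is determined before the cut of $A_i$ is chosen, and it is nondecreasing in $i$. Hence the ratios $\pi_i/s_i$ that are at most $\varepsilon$ sum to at most $3\varepsilon$.

The cut of $A_i$ crosses $f$ with conditional probability at most $6|f|/s_i$. It then costs $2\pi_i$ if $\pi_i\le\varepsilon s_i$, and nothing otherwise. So, given that $f$ is listed, its bridges have expected weight at most $36\varepsilon|f|$.

The expected weight $\beta$ of all bridges is finite, because the grid is finite and the recursion has bounded depth. It satisfies
$$\beta\le36\varepsilon\,\big(O(wt(\Pi))+\beta\big),$$
so $\beta=O(\varepsilon)\,wt(\Pi)$. Some outcome therefore gives a cheap plan. ∎

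Applying Theorem 3.1 to this plan and rescaling $\varepsilon$ proves Theorem 1.2.

## 5 The approximation scheme

The plans and the random choices are needed only for the analysis. The algorithm is a dynamic program over all boxes, in the spirit of [15], that records the actual edges leaving each box. We work in the real-RAM model.

*Proof of Theorem 1.1.* A spanning $\alpha$-path exists, by greedy steps. By Theorem 1.2, one of width at most $r$ is within a factor $1+\varepsilon$ of the optimum.

For tours, delete one edge of an optimal $\alpha$-tour, apply Theorem 1.2, and restore the edge. The first and last directed edges are preserved, so the result is an $\alpha$-tour, of width at most $r+1$. It therefore suffices to find a lightest spanning $\alpha$-path or $\alpha$-tour among those of width at most $r+1$ in some box partition.

A subproblem consists of:

* a nonempty set $Z$ obtained by intersecting $P$ with a box;
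* a set $E$ of at most $r+1$ segments, each joining a point of $Z$ to a point of $P\setminus Z$;
* a partition of $E$ into classes of size one or two.

A solution covers $Z$ by disjoint paths, one per class. A class of size two requires a path that enters and exits by its two segments. A class of size one requires a path that enters by its segment and terminates in $Z$. All angles at points of $Z$, including those involving $E$, must be at most $\alpha$. The cost is the weight of the edges inside $Z$.

If $|Z|=1$, we check the conditions directly, since $E$ contains all edges at that point. Otherwise we try every axis-parallel split of $Z$ into two nonempty parts, and every two subproblems on these parts that agree on the segments between them. We glue their paths along these segments, add the weight of these segments, and keep the cheapest combination that yields $E$ and its prescribed classes. A cycle, or a path with both endpoints in $Z$, may be formed only when $Z=P$. There we require a single path, or a single cycle.

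Each angle is checked at the singleton containing its vertex, so every solution found is valid. By induction along its box partition, every solution of width at most $r+1$ is represented in the table. In particular, if the table yields no tour, then $P$ has no $\alpha$-tour. ∎

**Running time.** There are $O(n^{2d})$ sets $Z$, and $n^{O(r)}$ subproblems and combinations for each. The total time is $n^{O(r)}$, where $r$ depends only on $d$ and $\varepsilon$, and not on $\alpha$. We have made no attempt to keep $r$ small.

**Remark.** Every angle in the modified path is either acute or an angle of $\Pi$. Thus both theorems remain true if $[0,\alpha]$ is replaced by any set of permitted angles that contains $[0,\pi/2]$ and has an efficient membership test.

**Remark.** For $\alpha\ge2\pi/3$, the reduction of Aschner and Katz [3] from Hamiltonian paths in hexagonal grid graphs applies to $\alpha$-paths as well. The optimum is $n-1$ if the graph has a Hamiltonian path, and at least $n-2+\sqrt3$ otherwise. So in this range there is no fully polynomial scheme, even in the plane, unless $\mathrm P=\mathrm{NP}$. We leave open whether the exponent of $n$ can be made independent of $\varepsilon$.
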